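\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DY}{{\rm DY}(\mathfrak{gl}_{m|n})}
\newcommand{\glmn}{\mathfrak{gl}_{m|n}}
\newcommand{\glhat}{\widehat{\mathfrak{gl}}_{m|n}}
\newcommand{\U}{{\rm U}}
\newcommand{\R}{\overline{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Yang--Baxter equation and the double Yangian]{Yang--Baxter equation and the Poincar\'e--Birkhoff--Witt Theorem for the double Yangian of $\mathfrak{gl}_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Poincar\'e--Birkhoff--Witt Theorem of Bagnoli and Ko\v{z}i\'c for the centrally extended double Yangian of the Lie superalgebra $\glmn$. By the Yang--Baxter equation, the defining relations give an action of the symmetric group on words, modulo relations of smaller size. The theorem follows by averaging over this action. The proof needs no representations of the double Yangian, no coproduct and no completion.
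\end{abstract}

\maketitle

\section{Introduction}

Nazarov \cite{Naz} attached to the Lie superalgebra $\glmn$ its {\em Yangian}, an algebra defined by a single $RTT$-relation. Adding a second generator matrix and a central element $C$ leads to the {\em double Yangian} $\DY$, which goes back to Zhang \cite{Z}. The basic result on its structure is the Poincar\'e--Birkhoff--Witt Theorem of Bagnoli and Ko\v{z}i\'c \cite[Thm.~2.9]{BK}. It says that the ordered monomials in the generators form a topological basis, and that
$$
\gr \DY\cong \U(\glhat).
$$
Results of this type in the even case are due to Jing, Ko\v{z}i\'c, Molev and Yang \cite{JKMY}, Nazarov \cite{Naz3} and Wendlandt \cite{W}. Recently, Xu, Lin and Zhang \cite{XLZ} treated other parity sequences, relying on the argument of \cite{BK} for linear independence.

That argument follows \cite{JKMY} and has three stages. First, the level $0$ case is settled by the method of \cite{EK3,Naz2}, which requires showing that tensor products of evaluation modules separate the elements of $\U(\glmn[t,t^{-1}])$. Next, modules of nonzero level are constructed as in \cite{EK5}, to show that the powers of $C$ are independent. Finally, the two results are combined through the coproduct of a completed double Yangian.

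In this paper, we replace all three stages by a calculation in the free algebra. A product of three generator matrices can be reversed in two ways, and the Yang--Baxter equation turns this into a Jacobi identity for the defining relations themselves. Consequently, the operations of exchanging two adjacent generators satisfy the Coxeter relations, modulo defining relations of smaller size. Averaging over the symmetric group then gives the theorem. The central element is treated as a scalar throughout, and the order of the generators and the normalization of the $R$-matrix are arbitrary. We take for granted only the elementary identities \eqref{ybe} and \eqref{uni} for the Yang $R$-matrix and the Coxeter presentation of the symmetric group.

The ideas behind this proof are classical. The two reversals are the usual motivation for the Yang--Baxter equation; see \cite{RTF}. The reduction of a basis theorem to identities among relations is familiar from Bergman's diamond lemma \cite{Ber} and the Koszul deformation principle \cite{BG,PP}; see also \cite[Sect.~3]{E} for constant unitary $R$-matrices. Our Lemma \ref{key} adapts an approach to enveloping algebras which goes back to Cohn \cite{Co} and Higgins \cite{H}. Two features of the double Yangian need attention. The $R$-matrices have poles, which we handle by expanding everything in one ring of Laurent series. Also, the reordering of a monomial need not terminate, which we handle by comparing words first by degree and then by length.

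In Section \ref{sec2}, we recall the definition of $\DY$ and find the leading terms of its defining relations. In Section \ref{sec3}, we prove the theorem.

\section{Double Yangian and its defining relations}\label{sec2}

In this section, we fix the notation, which follows \cite{BK}, and write the three families of defining relations in a uniform way.

\subsection{Double Yangian for \texorpdfstring{$\glmn$}{gl(m|n)}}

Put $\bar i=0$ for $1\leqslant i\leqslant m$ and $\bar i=1$ for $m<i\leqslant m+n$. The matrix unit $e_{ij}\in\End\CC^{m|n}$ has parity $\bar i+\bar j$. Tensor products obey the sign rule, and $[\,\cdot\,,\cdot\,]$ is the supercommutator. Let
$$
R(u)=1-Pu^{-1},\qquad P=\sum_{i,j}(-1)^{\bar j}e_{ij}\ot e_{ji}.
$$
Then $P^2=1$, conjugation by $P$ exchanges the tensor factors, and
\begin{gather}
R_{12}(u_1-u_2)R_{13}(u_1-u_3)R_{23}(u_2-u_3)=R_{23}(u_2-u_3)R_{13}(u_1-u_3)R_{12}(u_1-u_2),\label{ybe}\\
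R(-u)R(u)=1-u^{-2}.\label{uni}
\end{gather}
Fix any series $g(u)=1+\kappa u^{-1}+\ldots\in\CC[[u^{-1}]]$ and set $\R(u)=g(u)R(u)$. The setting of \cite{BK} is the case where $m\neq n$ and $g(u+m-n)=(1-u^{-2})g(u)$. There, comparing the coefficients of $u^{-2}$ gives $\kappa=1/(m-n)$.

Let $F$ be the free associative algebra over $\CC[C]$, with $C$ even, on the {\em letters} $t_{ij}^{(\pm r)}$ of parity $\bar i+\bar j$, where $1\leqslant i,j\leqslant m+n$ and $r\geqslant1$. Products of letters are called {\em words}. Put
\begin{align*}
T(u)&=1+\sum_{i,j}\sum_{r\geqslant1}(-1)^{\bar i\bar j+\bar j}e_{ij}\ot t_{ij}^{(r)}u^{-r},\\
T^+(u)&=1-\sum_{i,j}\sum_{r\geqslant1}(-1)^{\bar i\bar j+\bar j}e_{ij}\ot t_{ij}^{(-r)}u^{r-1}.
\end{align*}
The {\em double Yangian} is $\DY=F/I$, where $I$ is the ideal of the relations
\begin{align}
R(u-v)T_1(u)T_2(v)&=T_2(v)T_1(u)R(u-v),\label{rtt1}\\
R(u-v)T^+_1(u)T^+_2(v)&=T^+_2(v)T^+_1(u)R(u-v),\label{rtt2}\\
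\R(u-v+C/2)T_1(u)T^+_2(v)&=T^+_2(v)T_1(u)\R(u-v-C/2).\label{rtt3}
\end{align}
The subscripts refer to copies of $\End\CC^{m|n}$, and the $R$-matrices are expanded in negative powers of $u$.

Set $\deg t_{ij}^{(r)}=r-1$, $\deg t_{ij}^{(-r)}=-r$ and $\deg C=0$. For $p\in\ZZ$, let $\DY^{(p)}$ be the span of the monomials of degree at most $p$. This filtration defines the topology on $\DY$ and the graded algebra $\gr\DY$, which is denoted by $\gr_2\DY$ in \cite{BK}.

\subsection{Leading terms of the relations}

Define the {\em size} of a word $w$ to be the pair
$$
|w|=(\deg w,\ \text{length of }w).
$$
Sizes are ordered lexicographically, and this order is compatible with addition. Let $F_\alpha$ (resp. $F_{<\alpha}$) be the $\CC[C]$-span of the words of size at most $\alpha$ (resp. less than $\alpha$). We call the letters $t_{ij}^{(r)}$ {\em positive} and the letters $t_{ij}^{(-r)}$ {\em negative}. A word is {\em sorted} if its positive letters stand to the left of its negative letters.

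Fix $\nu\in\{0,1,2,3\}$. For $a=1,2,3$ define
$$
L_a=1+X_a=\begin{cases}T_a(u_a)&\text{if }a\leqslant\nu,\\ T^+_a(u_a)&\text{if }a>\nu,\end{cases}
$$
and for $a<b$ define
\begin{equation}\label{J}
J_{ab}=R^+_{ab}L_aL_b-L_bL_aR^-_{ab},\qquad
R^\pm_{ab}=\begin{cases}\R_{ab}(u_a-u_b\pm C/2)&\text{if }a\leqslant\nu<b,\\ R_{ab}(u_a-u_b)&\text{otherwise.}\end{cases}
\end{equation}
The equation $J_{12}=0$ is \eqref{rtt1} for $\nu\geqslant2$, it is \eqref{rtt2} for $\nu=0$, and it is \eqref{rtt3} for $\nu=1$.

All these series lie in one ring. To see this, divide each term of the sequence $u_1,\ldots,u_\nu,1,u_{\nu+1},\ldots,u_3$ by the preceding one, and call the ratios $q_1,q_2,q_3$. For example, if $\nu=2$, they are $u_2/u_1$, $1/u_2$ and $u_3$. Then $u_a^{-1}$ for $a\leqslant\nu$, $u_b$ for $b>\nu$, and $u_b/u_a$ for $a<b$ are nonempty products of $q$'s. Hence $L_a$ and $R^\pm_{ab}$, with the latter expanded in negative powers of $u_a$, belong to
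\begin{equation}\label{ring}
\big((\End\CC^{m|n})^{\ot3}\ot F\big)[[q_1,q_2,q_3]][(q_1q_2q_3)^{-1}].
\end{equation}
We calculate in this ring, so each coefficient of a product is a finite sum. Replacing $u_a$ by $u_a\pm C/2$ for $a\leqslant\nu$ in \eqref{ybe} and inserting the scalar factors $g$, we get
\begin{equation}\label{ybepm}
R^\pm_{12}R^\pm_{13}R^\pm_{23}=R^\pm_{23}R^\pm_{13}R^\pm_{12}.
\end{equation}

By a {\em coefficient of order $d$} of a series we mean the element of $F$ which multiplies a given tensor product of matrix units and a given monomial $u_1^{d_1}u_2^{d_2}u_3^{d_3}$ with $d_1+d_2+d_3=d$. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(A)] The nonzero coefficients of order $d$ of $X_a$ are, up to sign, letters of degree $-1-d$.
\item[(B)] The coefficients of order $d$ of $R^\pm_{ab}-1$ lie in $\CC[C]$, and vanish unless $d\leqslant-1$.
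\end{enumerate}
As $\nu$ varies, the nonzero coefficients of $X_1X_2$ (resp. $X_1X_2X_3$) run, up to sign, through all sorted words of length two (resp. three). Linear maps on $F$ will be applied to series coefficientwise. We write $\bar x$ for the parity of a letter $x$.

\begin{lem}\label{rho}
There is a parity-preserving $\CC[C]$-linear map $\rho$, from the span of the words of length two to $F$, such that $\rho(X_aX_b)=J_{ab}$ for all $\nu$ and $a<b$, and $\rho(xy)=-(-1)^{\bar x\bar y}\rho(yx)$ if $xy$ is not sorted. Its image generates $I$, and for all letters $x,y$ we have
\begin{equation}\label{lead}
\rho(xy)-[x,y]\in F_{<|xy|}.
\end{equation}
\end{lem}

\begin{proof}
After relabelling, we may take $(a,b)=(1,2)$. No word occurs twice among the coefficients of $X_1X_2$. Thus, to define $\rho$, we only have to check that every monomial in $u_1,u_2$ occurring in $J_{12}$ also occurs in $X_1X_2$. For $\nu=1$ this holds because $J_{12}$ is a power series in $u_1^{-1},u_2$ which vanishes at $u_1^{-1}=0$. For $\nu\neq1$, put $Z(u_1,u_2)=L_1L_2$. Then $L_2L_1P=PZ(u_2,u_1)$, so
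\begin{equation}\label{divided}
J_{12}=[X_1,X_2]-P\,\frac{Z(u_1,u_2)-Z(u_2,u_1)}{u_1-u_2}.
\end{equation}
This divided difference is a power series in $u_1,u_2$ if $\nu=0$. It is $u_1^{-1}u_2^{-1}$ times a power series in $u_1^{-1},u_2^{-1}$ if $\nu\geqslant2$. Hence $\rho$ exists and its image generates $I$. It preserves parity because $J_{12}$ is even.

Next, substitute $L_a=1+X_a$ in \eqref{J}:
\begin{align*}
J_{12}=[X_1,X_2]+(R^+_{12}-R^-_{12})&+(R^+_{12}-1)(X_1+X_2+X_1X_2)\\
&-(X_1+X_2+X_2X_1)(R^-_{12}-1).
\end{align*}
Since $\R(u)=1+(\kappa-P)u^{-1}+\ldots,$ facts (A) and (B) give
\begin{equation}\label{top}
J_{12}=[X_1,X_2]-\frac{[P,X_1+X_2]}{u_1-u_2}+\delta_{\nu1}\frac{C(P-\kappa)}{(u_1-u_2)^2}+\ldots,
\end{equation}
where the coefficients of order $d$ of the omitted terms have degree less than $-2-d$. Those of the three displayed terms are combinations of words of degree $-2-d$ and of length $2$, $1$ and $0$, respectively. This proves \eqref{lead} for sorted words, and hence for all words of length two.
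\end{proof}

Let $\glhat$ be the Lie superalgebra with basis consisting of an even central element $K$ and elements $e_{ij}(r)$, $r\in\ZZ$, of parity $\bar i+\bar j$, and with the bracket
\begin{align}
[e_{ij}(r),e_{kl}(s)]={}&\delta_{kj}\,e_{il}(r+s)-(-1)^{(\bar i+\bar j)(\bar k+\bar l)}\delta_{il}\,e_{kj}(r+s)\notag\\
&+r\,\delta_{r+s,0}\,K\big((-1)^{\bar i}\delta_{kj}\delta_{il}-\kappa(-1)^{\bar i+\bar k}\delta_{ij}\delta_{kl}\big).\label{affine}
\end{align}
Write $x_{ij}(r)$ for the letter of degree $r$ with lower indices $i,j$. Thus $x_{ij}(r)=t_{ij}^{(r+1)}$ for $r\geqslant0$ and $x_{ij}(r)=t_{ij}^{(r)}$ for $r<0$. The next lemma is standard; cf. \cite[Prop.~2.1]{JKMY}. It is needed only to identify the graded algebra.

\begin{lem}\label{hom}
There is a homomorphism of $\ZZ_2$-graded algebras
\begin{equation}\label{map}
\U(\glhat)\to\gr\DY
\end{equation}
which sends $e_{ij}(r)$ to the class of $(-1)^{\bar i}x_{ij}(r)$ in degree $r$, and $K$ to the class of $C$ in degree $0$.
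\end{lem}

\begin{proof}
We write \eqref{top} in components. Let $\varepsilon_r=1$ for $r\geqslant0$ and $\varepsilon_r=-1$ for $r<0$. Put $\xi^a_{ij}=\sum_r\varepsilon_rx_{ij}(r)u_a^{-r-1}$, summed over $r\geqslant0$ if $a\leqslant\nu$ and over $r<0$ otherwise. Define the entries $M_{ijkl}$ of a matrix $M$ by
$$
M=\sum(-1)^{\bar i\bar j+\bar j+\bar k\bar l+\bar l+(\bar i+\bar j)(\bar k+\bar l)}e_{ij}\ot e_{kl}\ot M_{ijkl}.
$$
Then $(PM)_{ijkl}=\eta M_{kjil}$, where $\eta=(-1)^{\bar i\bar j+\bar i\bar k+\bar j\bar k}$. The entries of $[X_1,X_2]$, $[P,X_1+X_2]$ and $P-\kappa$ are therefore
$$
[\xi^1_{ij},\xi^2_{kl}],\qquad
\eta\big(\delta_{il}(\xi^1_{kj}-\xi^2_{kj})-\delta_{kj}(\xi^1_{il}-\xi^2_{il})\big),\qquad
(-1)^{\bar j}\delta_{kj}\delta_{il}-\kappa\,\delta_{ij}\delta_{kl}.
$$
Let $u_1^{-r-1}u_2^{-s-1}$ be a monomial occurring in $X_1X_2$. Its coefficient in $(\xi^1_{ij}-\xi^2_{ij})/(u_1-u_2)$ is $-\varepsilon_r\varepsilon_sx_{ij}(r+s)$, and its coefficient in $\delta_{\nu1}(u_1-u_2)^{-2}$ is $-\varepsilon_r\varepsilon_s\,r\,\delta_{r+s,0}$. So, modulo $\DY^{(r+s-1)}$,
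\begin{align*}
[x_{ij}(r),x_{kl}(s)]\equiv{}&\eta\big(\delta_{kj}\,x_{il}(r+s)-\delta_{il}\,x_{kj}(r+s)\big)\\
&+r\,\delta_{r+s,0}\,C\big((-1)^{\bar j}\delta_{kj}\delta_{il}-\kappa\,\delta_{ij}\delta_{kl}\big).
\end{align*}
Multiplying by $(-1)^{\bar i+\bar k}$ gives \eqref{affine} for sorted pairs of letters. The remaining pairs follow by skew-symmetry.
\end{proof}

\section{Poincar\'e--Birkhoff--Witt Theorem for the double Yangian}\label{sec3}

In this section, we show that $\rho$ is skew-symmetric and satisfies the Jacobi identity, up to relations of smaller size. We then deduce the main theorem.

\subsection{Identities among the defining relations}

Let $w=\mu\,xy\,\mu'$ be a word with the letters $x,y$ in positions $a,a+1$. Set
$$
\sigma_aw=(-1)^{\bar x\bar y}\mu\,yx\,\mu'\qquad\text{and}\qquad\rho_aw=\mu\,\rho(xy)\,\mu',
$$
and extend both maps $\CC[C]$-linearly. By \eqref{lead},
\begin{equation}\label{lead2}
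\rho_aw\equiv w-\sigma_aw\mod F_{<|w|}.
\end{equation}
Let $I_\alpha$ (resp. $I_{<\alpha}$) be the $\CC[C]$-span of all $\rho_aw$ with $|w|\leqslant\alpha$ (resp. $|w|<\alpha$). Then $I=\bigcup_\alpha I_\alpha$, $I_\alpha\subseteq F_\alpha$ and $I_{<\alpha}\subseteq F_{<\alpha}$. Also, $\mu I_{<\alpha}\mu'\subseteq I_{<|\mu|+\alpha+|\mu'|}$ for any words $\mu,\mu'$.

\begin{lem}\label{syz}
Let $w$ be a word of length $\ell$, and let $1\leqslant a,b<\ell$. Modulo $I_{<|w|}$ we have:
\begin{enumerate}
\item $(\rho_a+\rho_a\sigma_a)w\equiv0$;
\item $(\rho_a+\rho_b\sigma_a)w\equiv(\rho_b+\rho_a\sigma_b)w$ if $b>a+1$;
\item $(\rho_a+\rho_b\sigma_a+\rho_a\sigma_b\sigma_a)w\equiv(\rho_b+\rho_a\sigma_b+\rho_b\sigma_a\sigma_b)w$ if $b=a+1$ and the letters in positions $a,a+1,a+2$ form a sorted word.
\end{enumerate}
\end{lem}

\begin{proof}
We may delete the letters at both ends of $w$ which are not affected. So we assume that $a=1$, and that $w$ has length $2$ in (1), length $b+1$ in (2) and length $3$ in (3). By the sign rule, $\sigma_1$ and $\sigma_2$ act on a product of distinct $X$'s by exchanging adjacent factors. For example, $\sigma_1(X_1X_2X_3)=X_2X_1X_3$.

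(1) If one letter is positive and the other is negative, the left-hand side is zero by the definition of $\rho$. Otherwise, $w$ is up to sign a coefficient of $X_1X_2$ with $\nu\neq1$. If its order is $d$, then $\deg w=-2-d$. Put
$$
J_{21}=R(u_2-u_1)L_2L_1-L_1L_2R(u_2-u_1).
$$
This is $J_{12}$ with the tensor factors and the variables exchanged. By \eqref{divided}, it does not depend on how $(u_1-u_2)^{-1}$ is expanded, so $J_{21}=\rho(X_2X_1)$. Since the right-hand side of \eqref{uni} is a scalar, $R(u_2-u_1)J_{12}+J_{21}R(u_1-u_2)=0$. In other words,
$$
(\rho_1+\rho_1\sigma_1)(X_1X_2)=J_{12}+J_{21}=\frac{J_{21}P-PJ_{12}}{u_1-u_2}.
$$
The coefficients of order $d$ on the right are combinations of elements $\rho(xy)$ with $\deg xy=-3-d$. Hence they lie in $I_{<|w|}$.

(2) Let $w=xy\,\mu\,x'y'$. The difference of the two sides is
$$
\rho(xy)\,\mu\,[x',y']-[x,y]\,\mu\,\rho(x'y').
$$
By \eqref{lead}, both products are congruent to $\rho(xy)\,\mu\,\rho(x'y')$ modulo $I_{<|w|}$.

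(3) For a suitable $\nu$, the word $w$ is up to sign a coefficient of $X_1X_2X_3$. If its order is $d$, then $|w|=(-3-d,3)$. We reverse the product $L_1L_2L_3$ in two ways, using \eqref{J} and the fact that each $R$-matrix commutes with the $L$ in the remaining tensor factor:
\begin{align*}
&R^+_{23}R^+_{13}R^+_{12}\,L_1L_2L_3-L_3L_2L_1\,R^-_{23}R^-_{13}R^-_{12}\\
&\qquad=R^+_{23}R^+_{13}\,J_{12}L_3+R^+_{23}\,L_2J_{13}\,R^-_{12}+J_{23}L_1\,R^-_{13}R^-_{12},\\[3pt]
&R^+_{12}R^+_{13}R^+_{23}\,L_1L_2L_3-L_3L_2L_1\,R^-_{12}R^-_{13}R^-_{23}\\
&\qquad=R^+_{12}R^+_{13}\,L_1J_{23}+R^+_{12}\,J_{13}L_2\,R^-_{23}+L_3J_{12}\,R^-_{13}R^-_{23}.
\end{align*}
The left-hand sides agree by \eqref{ybepm}, so the right-hand sides are equal in the ring \eqref{ring}. Expand the latter by writing each $L$ as $1+X$ and each $R^\pm$ as $1+(R^\pm-1)$. Every resulting term is a product of one $J$ and $k\geqslant0$ further factors of the form $X$ or $R^\pm-1$. By (A) and (B), its coefficients of order $d$ are $\CC[C]$-linear combinations of elements $\mu\rho(xy)\mu'$ with
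$$
\deg(\mu\,xy\,\mu')\leqslant-2-k-d.
$$
The terms with $k=0$ sum to $J_{12}+J_{13}+J_{23}$ on each side, and cancel. For $k\geqslant2$, the words $\mu\,xy\,\mu'$ have degree less than $\deg w$. For $k=1$ with a factor $R^\pm-1$, they have degree at most $\deg w$ and length $2$. In both cases the coefficients lie in $I_{<|w|}$. Only the terms with $k=1$ and a factor $X$ remain. Thus the corresponding coefficients of order $d$ of
$$
J_{12}X_3+X_2J_{13}+J_{23}X_1\qquad\text{and}\qquad X_1J_{23}+J_{13}X_2+X_3J_{12}
$$
agree modulo $I_{<|w|}$. Since $\rho$ preserves parity, these two series are the images of $X_1X_2X_3$ under $\rho_1+\rho_2\sigma_1+\rho_1\sigma_2\sigma_1$ and $\rho_2+\rho_1\sigma_2+\rho_2\sigma_1\sigma_2$, respectively. This proves (3).
\end{proof}

\subsection{Action of the symmetric group}

Recall that the symmetric group $\mathfrak S_\ell$ has a presentation with generators $s_1,\ldots,s_{\ell-1}$ and relations $s_a^2=1$, $s_as_b=s_bs_a$ for $b>a+1$, and $s_as_bs_a=s_bs_as_b$ for $b=a+1$. These correspond to the three parts of Lemma \ref{syz}.

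\begin{lem}\label{key}
For every size $\alpha$ we have $I_\alpha\cap F_{<\alpha}=I_{<\alpha}$.
\end{lem}

\begin{proof}
Let $\alpha=(d,\ell)$. For $1\leqslant a<\ell$, define a $\CC[C]$-linear operator $s_a$ on $F_\alpha$ by
$$
s_aw=w-\rho_aw\quad\text{if }|w|=\alpha,\qquad s_aw=w\quad\text{if }|w|<\alpha.
$$
It fixes $I_{<\alpha}\subseteq F_{<\alpha}$ pointwise, so it acts on $E=F_\alpha/I_{<\alpha}$. Let $|w|=\alpha$. By \eqref{lead2}, $s_aw\equiv\sigma_aw$ modulo $F_{<\alpha}$, and every operator $1-s_b$ kills $F_{<\alpha}$. Hence $(1-s_b)s_aw=\rho_b\sigma_aw$ and $(1-s_a)s_bs_aw=\rho_a\sigma_b\sigma_aw$ for all $a,b$, so that
$$
w-s_bs_aw=(\rho_a+\rho_b\sigma_a)w,\qquad
w-s_as_bs_aw=(\rho_a+\rho_b\sigma_a+\rho_a\sigma_b\sigma_a)w.
$$
Parts (1) and (2) of Lemma \ref{syz} now give the first two Coxeter relations on $E$.

For $b=a+1$, consider the operator $D=s_as_bs_a-s_bs_as_b$ on $E$. Its kernel contains $F_{<\alpha}/I_{<\alpha}$. By part (3), it also contains the words of size $\alpha$ which are sorted in positions $a,a+1,a+2$. The kernel is stable under $s_a$ and $s_b$, because $Ds_a=-s_bD$ and $Ds_b=-s_aD$. Up to signs and words of smaller size, $s_a$ and $s_b$ generate all permutations of the letters in these three positions. Therefore $D=0$.

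Thus $\mathfrak S_\ell$ acts on $E$. Its averaging operator $e=\frac1{\ell!}\sum_{\pi\in\mathfrak S_\ell}\pi$ is the identity on $F_{<\alpha}/I_{<\alpha}$. On the other hand, $e$ is zero on $I_\alpha/I_{<\alpha}$, which is spanned by the elements $\rho_aw=(1-s_a)w$ with $|w|=\alpha$. So these two subspaces of $E$ have zero intersection.
\end{proof}

\subsection{Basis of ordered monomials}

Fix any total order on the generators $C$ and $t_{ij}^{(\pm r)}$. A monomial in the generators is {\em ordered} if its factors are nondecreasing and no odd generator is repeated. As $C$ is central, the ordered monomials are the products $C^kw$, where $k\geqslant0$ and $w$ is an ordered word. We can now prove the main result.

\begin{thm}\label{main}
For every $p\in\ZZ$, the ordered monomials of degree greater than $p$ form a basis of $\DY/\DY^{(p)}$. Consequently, the ordered monomials are linearly independent and form a topological basis of $\DY$, and \eqref{map} is an isomorphism of $\ZZ_2$-graded algebras.
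\end{thm}

\begin{proof}
Fix $p$, and note that the sizes $(d,\ell)$ with $d>p$ are well ordered.

By \eqref{lead2}, every word satisfies $w\equiv\sigma_aw$ modulo $I+F_{<|w|}$. So $w$ is congruent, up to sign, to its nondecreasing rearrangement $w'$. Either $w'$ is ordered, or it has two equal adjacent odd letters, and then $w'\equiv-w'\equiv0$. By induction on the size, $w$ is therefore equal in $\DY/\DY^{(p)}$ to a $\CC[C]$-linear combination of ordered words of degree greater than $p$ and at most $\deg w$. This proves spanning.

Suppose that a nonzero $\CC[C]$-linear combination $f\in F$ of ordered words of degree greater than $p$ vanishes in $\DY/\DY^{(p)}$. Then $z=f-f'\in I$ for some combination $f'$ of words of degree at most $p$. Let $\beta$ be the largest size of a word occurring in $f$, so that $z\in F_\beta$. Choose the least $\alpha\geqslant\beta$ with $z\in I_\alpha$. If $\alpha>\beta$, then Lemma \ref{key} gives $z\in I_{<\alpha}=\bigcup_{\gamma<\alpha}I_\gamma$, contrary to minimality. Hence $z\in I_\beta$. By \eqref{lead2}, the part of $f$ of size $\beta$ is then a combination of elements $w-\sigma_aw$. So it vanishes in the free supercommutative $\CC[C]$-algebra on the letters. This is impossible, because the ordered words are a basis of that algebra over $\CC[C]$. The first assertion follows.

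Taking $p$ sufficiently small shows that any finite set of ordered monomials is linearly independent. Moreover, the expansions of an element of $\DY$ for different $p$ are compatible. Hence each element is the sum of a unique series of scalar multiples of ordered monomials which has, for every $p$, only finitely many terms of degree greater than $p$. That is, the ordered monomials form a topological basis.

Finally, take $p=d-1$. Since reordering does not raise the degree, the ordered monomials of degree $d$ form a basis of $\DY^{(d)}/\DY^{(d-1)}$. The algebra $\U(\glhat)$ is spanned by the corresponding ordered monomials in $K$ and the $e_{ij}(r)$. The map \eqref{map} sends this spanning family, up to signs, to the above basis of $\gr\DY$. Hence it is an isomorphism.
\end{proof}

\begin{rem}
With $m\neq n$, and with the series $g(u)$ and the order chosen in \cite{BK}, Theorem \ref{main} gives \cite[Thm.~2.9]{BK}. The basis theorems which precede it there follow from the same proof. Replacing $\CC[C]$ by $\CC$ and $C$ by a complex number gives the theorem at any fixed level, including the level $0$ case \cite[Thm.~2.6]{BK}. Using only the negative letters and $\nu=0$ gives it for the dual Yangian. Using only the positive letters, $\nu=3$ and $p=-1$ gives Gow's theorem for the Yangian \cite[Thm.~1]{Gow}.
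\end{rem}

\end{document}
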